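\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Ah}{\widehat{\mathcal A}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\YY}{\mathbf Y}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf p}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\ppr}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
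\DeclareMathOperator{\id}{id}

\title[Young measures for operators with continuous coefficients]{Characterization of generalized Young measures under differential constraints with continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the generalized Young measures generated by measures with $\A\mu_j\to0$ in $W^{-k,1}$, where $\A$ is any linear differential operator of order $k$ with continuous coefficients. No rank or spanning condition is imposed, and on $C^1$ domains mass may concentrate at the boundary. Wherever the frozen operator has constant rank, the characterization is a duality with the classical quasiconvex integrands. For H\"older coefficients we also treat the constraint in $W^{-k,q}$, $q>1$, and extend the theorem of Arroyo-Rabasa from constant to variable coefficients. The main tool is a truncation that moves all concentration into the wave cone, preserves the oscillation, and improves the constraint from $W^{-k,1}$ to $W^{-k,q}$. Applications include lower semicontinuity and nonlinear constraints.
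\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Models of plasticity, fracture and optimal design lead to energies of linear growth,
\[
I_F(\mu)=\int_\Omega F(x,\mu^{\ac})\,dx+\int_\Omega F^\infty\Big(x,\frac{d\mu}{d|\mu|}\Big)\,d|\mu^s|,
\]
defined on vector measures that solve a linear system $\A\mu=0$. If the medium is inhomogeneous or the body is curved, the system has variable coefficients:
\begin{equation}\label{eq:A}
\A\mu=\sum_{|\alpha|\le k}\partial^\alpha(A_\alpha\mu),\qquad A_\alpha\in C(\overline\Omega;\mathrm{Lin}(W,X)).
\end{equation}
A bounded sequence of approximate solutions may oscillate and concentrate. The limits of all the energies $I_F$ along it are recorded by a generalized Young measure \cite{DM,AB}, and one would like to know which Young measures arise in this way.

For homogeneous operators with constant coefficients and constant rank, the answer is the main theorem of \textsc{Arroyo-Rabasa} \cite[Theorem~1.1]{AR}. Our main result, Theorem~\ref{thm:main}, gives the answer for every operator \eqref{eq:A}.

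The difficulty appears as soon as the coefficients are frozen at a point $x$. The error $\sum\partial^\alpha((A_\alpha-A_\alpha(x))\mu_j)$ is a priori small only in $W^{-k,1}$. At this endpoint the projection onto the kernel of the operator is unbounded, and a small error can change the concentration by an amount of order one. We show that it nevertheless respects Jensen's inequality in a precise form.

\subsection{State of the art}
The duality between Young measures and quasiconvex integrands goes back to \textsc{Kinderlehrer \& Pedregal} \cite{KP} for gradients and to \textsc{Fonseca \& M\"uller} \cite{FM} for constant rank operators. Concentration at $p=1$ was included by \textsc{Kristensen \& Rindler} \cite{KRi} for gradients and by \textsc{De Philippis \& Rindler} \cite{DPR17} for symmetric gradients. The constant rank case is due to \textsc{Arroyo-Rabasa} \cite{AR} and, for spanning wave cones, also to \textsc{Kristensen \& Rai\c t\u a} \cite{KRa}. See \cite{ARDPR} for lower semicontinuity, \cite{Sc} for a recent variant, and \cite{BKK} for gradients concentrating at the boundary. All these works concern constant coefficients. Variable coefficients were studied by \textsc{Santos} \cite{Sa} and \textsc{Davoli \& Fonseca} \cite{DF} for first-order operators of constant rank in $L^p$, $p>1$, where the freezing error is controlled by Calder\'on--Zygmund estimates. We know of no earlier characterization for variable coefficients at $p=1$.

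Our method is related to the recent solution of Bouchitt\'e's vanishing mass conjecture by \textsc{Gennaioli \& Rindler} \cite{GR}. They use the heat flow to describe the concentrations of $\A$-free sequences that tend to zero in measure, for first-order operators with constant coefficients. Quantitative restrictions for constant rank operators of higher order are in \cite{ARA}. Theorem~\ref{thm:red} below holds in every order and keeps track of the oscillation as well.

Several ingredients are borrowed. The separation argument is that of \cite{KP}, and the use of compactly supported test fields and Lusin sets follows \cite{Ra,KRa}. The compactness argument in Lemma~\ref{lem:ball} comes from \cite{DPR}. Covering a superlevel set of the maximal function by Whitney balls is the starting point of Lipschitz truncation \cite{AF}. Testing with sublinear functions that are controlled only on the wave cone appears in \cite{GR}.

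\subsection{Comments on the assumptions}
The statement of \cite{AR} cannot be carried over word for word. Section~\ref{sec:ex} shows that its support condition disappears at $q=1$, and that for $q>1$ this condition can fail if the span of the wave cone changes dimension. It also shows that periodic quasiconvexity gives the wrong test class if the rank is not constant, and that exact solutions may generate fewer Young measures than approximate ones.

Three matters are left open. Without constant rank, we describe the test class through an auxiliary constant rank operator, and not through exact solutions of the frozen equation. For $q>1$, outside the two cases in Theorem~\ref{thm:q}, we obtain only sufficient conditions. Boundary concentration is treated only for $q=1$.

\subsection{Set-up and main results}
Throughout, $d\ge2$, $k\ge1$, $\Omega\subset\R^d$ is bounded and open with $\Leb(\partial\Omega)=0$, and $W,X$ are Euclidean spaces. We write $B_W$ and $S_W$ for the unit ball and sphere of $W$. The space $\E(\Omega;W)$ consists of the continuous $F$ for which $(1-|\hat z|)F(x,\hat z/(1-|\hat z|))$ extends continuously to $\overline\Omega\times\overline{B_W}$. Its $x$-independent members form $\E(W)$. Such an $F$ has a recession function $F^\infty(x,z)=\lim_{t\to\infty}F(x,tz)/t$. For any $h:W\to\R$ of linear growth we put $h^\#(z)=\limsup_{z'\to z,\,t\to\infty}h(tz')/t$. \emph{Sublinear} means real-valued, convex and positively $1$-homogeneous.

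A \emph{generalized Young measure} $\bm\nu=(\nu,\lambda,\nu^\infty)\in\YY(\Omega;W)$ consists of a finite measure $\lambda\ge0$ on $\overline\Omega$ and measurable families of probability measures $\nu_x$ on $W$ and $\nu^\infty_x$ on $S_W$, with $\int_\Omega\pr{|\cdot|,\nu_x}dx<\infty$. Finite measures $\mu_j$ on $\Omega$ \emph{generate} $\bm\nu$ if
\[
I_F(\mu_j)\to\ppr{F,\bm\nu}:=\int_\Omega\pr{F(x,\cdot),\nu_x}\,dx+\int_{\overline\Omega}\pr{F^\infty(x,\cdot),\nu_x^\infty}\,d\lambda
\]
for all $F\in\E(\Omega;W)$. We write $\lambda=\lambda^{\ac}\Leb+\lambda^s$ and $a(x)=\pr{\id,\nu_x^\infty}$. The \emph{barycenter} $\mu$ is the restriction of $\pr{\id,\nu}\Leb+a\lambda$ to $\Omega$.

\begin{definition}
For $1\le q<\infty$, with dual exponent $q'$, let
\[
\|T\|_{-k,q}=\sup\{\pr{T,\varphi}:\varphi\in C_c^\infty(\Omega;X),\ \|\varphi\|_{W^{k,q'}}\le1\}.
\]
The class $\YY^q_\A(\Omega)$ consists of the Young measures generated by sequences with $\|\A\mu_j\|_{-k,q}\to0$.
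\end{definition}

The class $\YY^1_\A(\Omega)$ is the largest of these. For $x\in\overline\Omega$, the frozen operator, its symbol, its wave cone and the span of that cone are
\begin{gather*}
\A_x=\sum_{|\alpha|=k}A_\alpha(x)\partial^\alpha,\qquad \Ab(x,\xi)=\sum_{|\alpha|=k}A_\alpha(x)\xi^\alpha,\\
\Lambda_x=\bigcup_{\xi\ne0}\ker\Ab(x,\xi),\qquad W_x=\operatorname{span}\Lambda_x .
\end{gather*}
We say that $\A_x$ has \emph{constant rank} if the rank of $\Ab(x,\xi)$ does not depend on $\xi\neq0$. Let $Q=(-\frac12,\frac12)^d$, which we identify with the torus $\T$. As usual, $h$ is \emph{$\A_x$-quasiconvex} if $h(z)\le\int_Qh(z+w)$ for all $z$ and all smooth periodic $w$ with mean zero and $\A_xw=0$.

Let $Z$ be the space of families $f=(f_\alpha)_{|\alpha|=k}$ in $X$, let $\Div^kf=\sum\partial^\alpha f_\alpha$, and define an operator on $W\times Z$ by
\[
\Ah_x(w,f)=\A_xw-\Div^kf .
\]
Its symbol is onto, so it has constant rank whatever $\A_x$ is.

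\begin{definition}
A function $h:W\to\R$ is \emph{extendably $\A_x$-quasiconvex} if $h=g(\cdot,0)$ for a Lipschitz $\Ah_x$-quasiconvex function $g:W\times Z\to\R$.
\end{definition}

Such an $h$ is clearly $\A_x$-quasiconvex.

\subsubsection{Continuous coefficients}

\begin{theorem}\label{thm:main}
Let $\A$ be any operator \eqref{eq:A} and let $\bm\nu\in\YY(\Omega;W)$. Assume that $\lambda(\partial\Omega)=0$, or that $\Omega$ is of class $C^1$ with unit normal $\mathbf n$. Then $\bm\nu\in\YY^1_\A(\Omega)$ if and only if
\begin{itemize}
\item[(i)] $\A\mu=0$ in $\Omega$;
\item[(ii)] for $\Leb$-a.e.\ $x\in\Omega$ and every extendably $\A_x$-quasiconvex $h$,
\begin{equation}\label{eq:J}
h(\mu^{\ac}(x))\le\pr{h,\nu_x}+\lambda^{\ac}(x)\pr{h^\#,\nu_x^\infty};
\end{equation}
\item[(iii)] $\Ab(x,\mathbf n(x))a(x)=0$ for $\lambda$-a.e.\ $x\in\partial\Omega$.
\end{itemize}
The generating sequence can be chosen in $C^\infty(\Omega;W)\cap L^1(\Omega;W)$.

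At a point $x$ where $\A_x$ has constant rank, the condition in {\rm(ii)} is equivalent to
\begin{equation}\label{eq:JH}
h(\mu^{\ac}(x))\le\pr{h,\nu_x}+\lambda^{\ac}(x)\pr{H,\nu_x^\infty}
\end{equation}
for all upper semicontinuous $\A_x$-quasiconvex $h$ of linear growth and all sublinear $H$ with $H\ge h^\#$ on $\Lambda_x$. If in addition $W_x=W$, it is equivalent to \eqref{eq:J} for all upper semicontinuous $\A_x$-quasiconvex $h$ of linear growth.
\end{theorem}

The necessity of (ii) for extendable integrands is elementary. Passing to the classical quasiconvex integrands is not, and requires Theorem~\ref{thm:red}.

\subsubsection{H\"older coefficients}

\begin{theorem}\label{thm:q}
Let the coefficients of order $k$ be $C^{0,\gamma}$, $0<\gamma\le1$, and let $1<q<d/(d-\gamma)$. Let $\bm\nu\in\YY(\Omega;W)$ satisfy $\lambda(\partial\Omega)=0$.
\begin{itemize}
\item[(a)] If $\bm\nu\in\YY^1_\A(\Omega)$ and $\supp\nu_x^\infty\subset W_x$ for $\lambda$-a.e.\ $x$, then $\bm\nu\in\YY^q_\A(\Omega)$. In particular, if $W_x=W$ for all $x$, then {\rm(i)} and {\rm(ii)} characterize membership in $\YY^q_\A(\Omega)$, without any rank condition.
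\item[(b)] Suppose that $\operatorname{rank}\Ab(x,\xi)$ and $\dim W_x$ do not depend on $x\in\Omega$ and $\xi\ne0$. Then $\bm\nu\in\YY^q_\A(\Omega)$ if and only if $\A\mu=0$, inequality \eqref{eq:J} holds at $\Leb$-a.e.\ $x$ for all upper semicontinuous $\A_x$-quasiconvex $h$ of linear growth, and $\supp\nu_x^\infty\subset W_x$ for $\lambda^s$-a.e.\ $x$.
\end{itemize}
\end{theorem}

For homogeneous operators with constant coefficients, part (b) is \cite[Theorem~1.1]{AR}.

\subsubsection{Reduction of concentration to the wave cone}
Let now $\A$ be homogeneous with constant coefficients, with wave cone $\Lambda$ and formal adjoint $\A^*$. For $u\in L^1(\T;W)$ put
\[
[u]_q=\sup\Big\{\int_{\T}u\cdot\A^*\varphi:\ \varphi\in C^\infty(\T;X),\ \|D^k\varphi\|_{q'}\le1\Big\}.
\]
A \emph{pair} $\p=(\nu,\sigma)$ consists of a probability measure $\nu$ on $W$ with finite first moment and a finite measure $\sigma\ge0$ on $S_W$. We write $\pr{h,\p}=\int h\,d\nu+\int h^\#d\sigma$ and call $\pr{\id,\p}$ its barycenter. Fields $u_j$ \emph{generate} $\p$ if $\int_Q\Phi(u_j)\to\pr{\Phi,\p}$ for all $\Phi\in\E(W)$. We write $\pi\preceq\sigma$ if $\int H\,d\pi\le\int H\,d\sigma$ for every sublinear $H$.

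\begin{theorem}\label{thm:red}
Let $u_j\in L^1(\T;W)$ generate $(\nu,\sigma)$, with $[u_j]_1\to0$, and let $1<q<d/(d-1)$. Then there are a measure $\pi\preceq\sigma$ supported in $\Lambda\cap S_W$ and smooth periodic fields $v_j$ that generate $(\nu,\pi)$ and satisfy $[v_j]_q\to0$. If $\A$ has constant rank, one can take $\A v_j=0$.
\end{theorem}

In particular $\int H\,d\sigma\ge0$ whenever $H$ is sublinear and nonnegative on $\Lambda$. This is the inequality on which \cite{GR} rests.

\section{Examples}\label{sec:ex}

\noindent(a) \emph{Change of type.} Let $\A u=\sum\partial_{ij}(a_{ij}u)$ act on scalars, with $(a_{ij})$ continuous and symmetric. Where this matrix is not definite, $\Lambda_x=\R$, every extendable $h$ is convex, and (ii) is void. Where it is definite, every $h$ is quasiconvex, and \eqref{eq:JH} says exactly that $\nu_x=\delta_{\mu^{\ac}(x)}$. Thus arbitrary concentrations with $a(x)=0$ occur in the elliptic region for $q=1$, although $W_x=\{0\}$ there. This is a form of Ornstein's non-inequality \cite{O,KK}.

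\medskip\noindent(b) \emph{Non-constant rank.} For $\A=\partial_1-\sqrt2\,\partial_2$ on $\R^2$, all periodic solutions are constant, so $h=-|\cdot|$ is $\A$-quasiconvex. The solutions $\sin(j(\sqrt2x_1+x_2))$ violate \eqref{eq:J} for this $h$.

\medskip\noindent(c) \emph{A jump of $\dim W_x$.} The operator $\A u=\Delta u_2-\partial_1^2(x_1u_1)$ has rank one and $\Lambda_x=\{t(1,sx_1):t\in\R,\ 0\le s\le1\}$. By Theorem~\ref{thm:q}(a), the triple $(\delta_0,\delta_y,\frac12(\delta_{e_2}+\delta_{-e_2}))$ lies in $\YY^q_\A(\Omega)$ when $y_1\ne0$ and $q<d/(d-1)$. By a diagonal argument it does so also when $y_1=0$, although $e_2\notin W_y$ in that case.

\medskip\noindent(d) \emph{Exact solutions.} Let $\A u=du+x_1\,dx_2\wedge u$ act on $1$-forms in $\R^3$. Applying $d$ to $\A u=0$ gives $u_3=0$. Yet $u_j=\sin(jx_3)\,dx_3$ satisfies $\|\A u_j\|_{-1,q}\to0$ for every $q$. So even for smooth coefficients and constant rank, the constraint cannot always be made exact.

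\section{Applications}

The proofs in this section use the facts collected in Section~\ref{sec:pre}.

\subsection{Lower semicontinuity}

\begin{corollary}
Suppose that each $\A_x$ has constant rank and $W_x=W$. Let $0\le F\in\E(\Omega;W)$, with $F(x,\cdot)$ $\A_x$-quasiconvex for every $x\in\Omega$. If $\mu_j$ is bounded, $\mu_j\overset*\rightharpoonup\mu$ and $\|\A\mu_j\|_{-k,1}\to0$, then $I_F(\mu)\le\liminf I_F(\mu_j)$.
\end{corollary}

\begin{proof}
Pass to a subsequence that attains the lower limit and generates some $\bm\nu$. The necessity of (ii) does not use the hypothesis on $\partial\Omega$, so \eqref{eq:J} applies to $F(x,\cdot)$. This function is $\Lambda_x$-convex \cite[Lemma~2.19]{ARDPR}, and hence so is $F^\infty(x,\cdot)$. By \eqref{eq:polar} and (KK), $F^\infty(x,a(x))\le\pr{F^\infty(x,\cdot),\nu_x^\infty}$ for $\lambda^s$-a.e.\ $x\in\Omega$. Integrate both inequalities and discard the nonnegative boundary term.
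\end{proof}

\subsection{Exact solutions of underdetermined systems}

\begin{corollary}
Let the coefficients be smooth on $\R^d$, let $\Ab(x,\xi)$ be onto for $x\in\overline\Omega$ and $\xi\neq0$, and let $1<q<d/(d-1)$. Then every $\bm\nu\in\YY^q_\A(\Omega)$ is generated by exact solutions of $\A\mu_j=0$.
\end{corollary}

\begin{proof}
The adjoint has injective symbol. By the elliptic estimate, $\A^*:W_0^{k,q'}(\Omega)\to L^{q'}(\Omega)$ has closed range. Hence $\A$ maps $L^q(\Omega)$ onto the annihilator of $N=\ker\A^*$. Each $\varphi\in N$, extended by zero, is smooth by elliptic regularity. Its derivatives of order less than $k$ vanish on $\partial\Omega$, because $q'>d$. If $\mu_j$ generates $\bm\nu$ and $\|\A\mu_j\|_{-k,q}\to0$, fact (B) gives $\pr{\A\mu_j,\varphi}=\int\A^*\varphi\cdot d\mu_j=0$. By the open mapping theorem there are $v_j\to0$ in $L^q$ with $\A v_j=\A\mu_j$. The sequence $\mu_j-v_j$ generates $\bm\nu$.
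\end{proof}

\subsection{Nonlinear constraints}
Let $G_\alpha:\Omega\times W\to X$, $|\alpha|\le k$, have components in $\E(\Omega;W)$, and put $G(x,z)=(z,(G_\alpha(x,z))_\alpha)$. The image $G\bm\nu$ is the Young measure defined by $\ppr{F,G\bm\nu}=\ppr{F(x,G(x,z)),\bm\nu}$. Let $\mathcal D(z,M)=\sum_{|\alpha|\le k}\partial^\alpha M_\alpha$. Its principal part has constant rank and a spanning wave cone.

\begin{corollary}
Let $\lambda(\partial\Omega)=0$. Then $\bm\nu$ is generated by $u_j\in L^1(\Omega;W)$ with $\|\sum\partial^\alpha G_\alpha(\cdot,u_j)\|_{-k,1}\to0$ if and only if $G\bm\nu$ satisfies {\rm(i)} and {\rm(ii)} for $\mathcal D$.
\end{corollary}

\begin{proof}
If $u_j$ generates $\bm\nu$, then $G(\cdot,u_j)$ generates $G\bm\nu$, which gives necessity. Conversely, Theorem~\ref{thm:main} gives functions $(u_j,M_j)$ that generate $G\bm\nu$ with $\|\mathcal D(u_j,M_j)\|_{-k,1}\to0$. Then $u_j$ generates $\bm\nu$. Testing with $|M_\alpha-G_\alpha(x,z)|$ shows that $M_{j,\alpha}-G_\alpha(\cdot,u_j)\to0$ in $L^1$.
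\end{proof}

\section{Preliminaries}\label{sec:pre}

\subsection{Known facts}
A function is \emph{$\mathcal C$-convex} if it is convex along all lines with direction in the balanced cone $\mathcal C$. We use two deep theorems.

\smallskip\noindent(KK) \cite[Theorem~1.1]{KK}. If $\mathcal C$ spans $V$ and $F:V\to\R$ is $\mathcal C$-convex and positively $1$-homogeneous, then there is a sublinear $H\le F$ with $H=F$ on $\mathcal C$.

\smallskip\noindent(DR) \cite[Theorem~1.1]{DPR}. If a measure $m$ solves a linear system $\sum_{|\alpha|\le k}P_\alpha\partial^\alpha m=0$ with constant coefficients, then $dm/d|m|$ lies in the wave cone of the principal part $|m^s|$-a.e.

\smallskip
If the barycenter of $\bm\nu$ satisfies $\A\mu=0$, then (DR) applies to $m=(\mu,(A_\alpha\mu)_\alpha)$ and the operator $\mathcal D$. Since $\mu^s=a\lambda^s$ and $0\in\Lambda_x$, it gives
\begin{equation}\label{eq:polar}
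a(x)\in\Lambda_x\qquad\text{for $\lambda^s$-a.e.\ }x\in\Omega .
\end{equation}
The following facts are standard; see \cite{St} for singular integrals and Whitney's constructions.

\smallskip\noindent(M) A Fourier multiplier $R$ on $\T$ whose symbol is smooth and $0$-homogeneous is bounded on $L^p$, $1<p<\infty$, and of weak type $(1,1)$. By mollification, $\Leb(\{|Rm|>t\})\le C|m|(\T)/t$ for every finite measure $m$ with $Rm\in L^1$. A smooth homogeneous symbol of negative degree defines a compact operator on $L^1(\T)$.

\smallskip\noindent(C) If $m_j\overset*\rightharpoonup0$ as measures on $\overline\Omega$, $|\beta|<k$ and $1\le q<d/(d-1)$, then $\|\partial^\beta m_j\|_{-k,q}\to0$. Indeed, the test functions form a precompact subset of $C^{k-1}$.

\smallskip\noindent(B) Let $\varphi\in C^k(\R^d)$ vanish on $\partial\Omega$ together with its derivatives of order less than $k$. Take $\chi_s\in C_c^\infty(\Omega)$ with $\chi_s=1$ where $\dist(\cdot,\partial\Omega)\ge s$ and $|D^l\chi_s|\le Cs^{-l}$. By Taylor's formula, $\chi_s\varphi$ is bounded in $W^{k,\infty}$. By dominated convergence, $\pr{\A m,\chi_s\varphi}\to\int_\Omega\A^*\varphi\cdot dm$ as $s\to0$, for every finite measure $m$ on $\Omega$.

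\smallskip
Pairs are the positive functionals on $\E(W)\cong C(\overline{B_W})$ that take the value $1$ on the constant $1$. Their weak-$*$ topology is metrizable, and bounded sets are precompact. Lipschitz functions are dense in $\E(W)$, so perturbations that vanish in $L^1$ do not affect generation. If $u_j$ generates $\p$ and $h$ is upper semicontinuous with linear growth, the portmanteau theorem on $\overline{B_W}$ gives
\begin{equation}\label{eq:usc}
\limsup_{j\to\infty}\int_Qh(u_j)\le\pr{h,\p}.
\end{equation}

\subsection{Patches and laminates}
From here to the end of Section~\ref{sec:hom}, $\A$ is homogeneous with constant coefficients. We drop the index $x$ and write $W_\A=\operatorname{span}\Lambda$ and $Aw=(A_\alpha w)_\alpha$. The wave cone $\widehat\Lambda$ of $\Ah$ contains $\Lambda\times\{0\}$ and all $(z,Az)$. Since $d\ge2$, it also contains every $(0,f)$ where $f$ has a single nonzero component. Hence $\widehat\Lambda$ spans $W\times Z$.

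A \emph{patch} is a field $\psi=(w,f)\in C_c^\infty(Q;W\times Z)$ with mean zero and $\A w=\Div^kf$. For a cube $Q'=y+rQ$ we write $\psi^{Q'}=\psi((\cdot-y)/r)$. If $Q'\subset Q$, adding $\psi^{Q'}$ to a patch gives a patch. We call this \emph{inserting} $\psi$ in $Q'$.

The \emph{$\mathcal C$-laminates} form the smallest class of probability measures that contains the Dirac masses, and contains $t\tau_1+(1-t)\tau_2$, $0<t<1$, whenever it contains $\tau_1,\tau_2$ and their barycenters differ by an element of $\mathcal C$. Let $\Phi^{\mathcal C}(z)$ be the infimum of $\int\Phi\,d\tau$ over such laminates with barycenter $z$. If $\Phi$ is Lipschitz and $\Phi^{\mathcal C}$ is finite at one point, then $\Phi^{\mathcal C}\le\Phi$ is Lipschitz and $\mathcal C$-convex.

\begin{lemma}\label{lem:patch}
Let $\tau$ be a $\widehat\Lambda$-laminate with barycenter zero, or the distribution of a smooth periodic solution of $\Ah\psi=0$ with mean zero. Then $\tau$ is the weak limit of the distributions of a uniformly bounded sequence of patches.
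\end{lemma}

\begin{proof}
The scalar operator $\mathcal E=\Div^kD^k=\sum_{|\alpha|=k}\partial^{2\alpha}$ is elliptic. Put $\mathcal B\phi=\mathcal E\phi+(0,D^k\Ah\phi)$, so that $\Ah\mathcal B=0$. Suppose that $\psi=\mathcal E\phi$, where $\Ah\phi=0$ and $\phi$ is bounded with all its derivatives. For $\chi\in C_c^\infty(Q;[0,1])$, the field
\[
N^{-2k}\mathcal B\big(\chi\,\phi(N\cdot)\big)=\chi\,\psi(N\cdot)+O(1/N)
\]
is a patch. Letting $N\to\infty$ and then $\chi\to1$ settles the periodic case.

The same construction applies to $\psi(x)=\beta(x\cdot\xi)e$, where $e$ lies in the kernel of the symbol of $\Ah$ at $\xi\neq0$ and $\beta$ is smooth and periodic with mean zero. Let $\tau=t\tau_1+(1-t)\tau_2$, where $\tau_1,\tau_2$ have barycenters $(1-t)e$ and $-te$. Approximating a step profile by $\beta$, we obtain uniformly bounded patches that are close to these two values on finite unions of disjoint cubes, with volumes close to $t$ and $1-t$. By induction, we insert in these cubes the patches for the centered translates of $\tau_1$ and $\tau_2$.
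\end{proof}

In particular, continuous $\Ah$-quasiconvex functions are $\widehat\Lambda$-convex. For $1\le q<\infty$, let $\Y^q$ be the set of pairs generated by fields $u_j\in L^1(\T;W)$ with $[u_j]_q\to0$. It is closed by a diagonal argument, and $\Y^q\subset\Y^1$.

\begin{lemma}\label{lem:Y}
A pair $\p$ with barycenter $z$ belongs to $\Y^q$ if and only if it is generated by $z+w_j$, where $(w_j,f_j)$ are patches and $\|f_j\|_q\to0$. If $q>1$ and $\A$ has constant rank, every $\p\in\Y^q$ is generated by smooth periodic solutions of $\A v_j=0$ with mean $z$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $\A u_j=\Div^kf_j$ with $\|f_j\|_q\le C[u_j]_q$, where $f_j$ is a measure if $q=1$. Mollify, subtract the means and apply Lemma~\ref{lem:patch}. The converse is clear. For the last claim, let $\Pi$ be the multiplier given by the orthogonal projection onto $\ker\Ab(\xi)$, as in \cite{FM}. The symbol of $\id-\Pi$ is $\Ab^\dagger\Ab$, and the Moore--Penrose inverse $\Ab^\dagger$ is smooth by constant rank. So (M) gives $\|w_j-\Pi w_j\|_q\le C\|f_j\|_q$, and we take $v_j=z+\Pi w_j$.
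\end{proof}

\begin{lemma}\label{lem:scatter}
Let $\sigma$ be a probability measure on $S_W$ with barycenter $a\in\Lambda$. Let $F_1,\dots,F_m$ be continuous and positively $1$-homogeneous on $W$, and let $\delta>0$. There is a uniformly bounded sequence of patches $(w_j,f_j)$ such that
\[
\|f_j\|_1\le\delta,\qquad\Big|\int_QF_l(a+w_j)-\int F_l\,d\sigma\Big|\le\delta\quad(l=1,\dots,m).
\]
If $\supp\sigma\subset W_\A$, one can also achieve $\|f_j\|_q\to0$ for every $q<\infty$.
\end{lemma}

\begin{proof}
Take $(V,\mathcal C)=(W\times Z,\widehat\Lambda)$ in general, and $(V,\mathcal C)=(W_\A\times\{0\},\Lambda\times\{0\})$ in the second case. We identify $W$ with $W\times\{0\}$. The $\mathcal C$-laminates with barycenter $a$ form a convex set of functionals on the continuous positively $1$-homogeneous functions on $V$. If $\sigma$ were not in its weak-$*$ closure, there would be a Lipschitz positively $1$-homogeneous $F$ with $\int F\,d\sigma<F^{\mathcal C}(a)$. Applying (KK) to $F^{\mathcal C}$ gives the contradiction
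\[
\int F\,d\sigma\ge\int H\,d\sigma\ge H(a)=F^{\mathcal C}(a).
\]
So some laminate approximates $\sigma$ within $\delta/2$ on the functions $F_l(w)$ and $|f|$. Apply Lemma~\ref{lem:patch} to its centered translate. In the second case $f_j$ is bounded and tends to zero in measure.
\end{proof}

\section{Proof of the reduction theorem}

Fix $1<q<d/(d-1)$, so that $q'>d$ and $q<2$. We mollify the field where its maximal function is large. This can only lower the concentration in the order $\preceq$, and it loses a definite amount of mass unless the concentration lies in the wave cone.

\subsection{An estimate on balls}
For a ball $B$ put $\beta(B)=\fint_B|u|-|\fint_Bu|$.

\begin{lemma}\label{lem:ball}
For every $\eps>0$ there is $C_\eps\ge1$ such that, for all balls $B$ and all smooth $u,f$ with $\A u=\Div^kf$,
\[
\fint_{\frac12B}\dist(u,\Lambda)\,\mathbf 1_{\{|u|>C_\eps\fint_B|u|\}}\le\eps\fint_B|u|+C_\eps\Big(\beta(B)+\fint_B|f|\Big).
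\]
\end{lemma}

\begin{proof}
By scaling, fix $B\Subset Q$. If the claim fails, there are $u_n,f_n$ with $\fint_B|u_n|=1$, $|\fint_Bu_n|\to1$ and $f_n\to0$ in $L^1(B)$, such that
\begin{equation}\label{eq:bad}
\fint_{\frac12B}\dist(u_n,\Lambda)\mathbf 1_{\{|u_n|>n\}}>\eps .
\end{equation}
We may assume that $\fint_Bu_n\to e\in S_W$. Put $r_n=|u_n|$. From $|u_n-r_ne|^2=2r_n(r_n-e\cdot u_n)$ and the Cauchy--Schwarz inequality, $u_n-r_ne\to0$ in $L^1(B)$. Hence \eqref{eq:bad} forces $e\notin\Lambda$. Moreover, $\A(r_ne)=\Div^kg_n$ with $g_n\to0$ in $L^1(B)$.

Take $0\le\zeta\in C_c^\infty(B)$ with $\zeta=1$ on $\frac12B$. On $\T$ we have
\[
\A(\zeta r_ne)=\Div^k(\zeta g_n)+\sum_{|\alpha|<k}\partial^\alpha b_{n,\alpha},
\]
with $b_{n,\alpha}$ bounded in $L^1$. Since $\Ab(\xi)e\ne0$ for all $\xi\ne0$, we can invert the symbol. This gives $\zeta r_n=R(\zeta g_n)+K_n$, where $R$ has order zero, $R(\zeta g_n)$ has mean zero, and $K_n$ is precompact in $L^1$. Along a subsequence $K_n\to K$ in $L^1$. By (M), $\zeta r_n\to K$ in measure, and also $\int\zeta r_n\to\int K$. As $\zeta r_n\ge0$, Scheff\'e's lemma gives convergence in $L^1$. So $r_n$ is equi-integrable on $\frac12B$, which contradicts \eqref{eq:bad}.
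\end{proof}

\subsection{The truncation}
Let $u,f$ be smooth and periodic with $\A u=\Div^kf$. Constants may now depend on an upper bound for $\|u\|_1$. Let $Mu$ be the Hardy--Littlewood maximal function. For large $L$, the open set $O=\{Mu>L\}\subset\T$ has measure at most $C/L$.

Take a Whitney cover of $O$ by balls $B_i$ of radii $r_i$. The balls $2B_i$ lie in $O$ and have bounded overlap, and a fixed multiple of each $B_i$ meets the complement of $O$. Hence
\begin{equation}\label{eq:avg}
\int_{2B_i}|u|\le CLr_i^d .
\end{equation}
Take $0\le\chi_i\in C_c^\infty(B_i)$ with $\sum\chi_i=\mathbf 1_O$ and $|D^l\chi_i|\le Cr_i^{-l}$. Let $\rho$ be a standard even mollifier, supported in the closed unit ball and positive in its interior. For $0<\eta<\frac12$ let $\rho_i$ be its rescaling to radius $\eta r_i$, and define
\[
v=\mathbf 1_{\T\setminus O}\,u+\sum_i\rho_i*(\chi_iu),\qquad\Delta=\int_O(|u|-|v|).
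\]

\begin{lemma}\label{lem:trunc}
The field $v$ has the following properties.
\begin{itemize}
\item[(a)] $v=u$ outside $O$, $|v|\le CL\eta^{-d}$, and $\int_OH(v)\le\int_OH(u)$ for all sublinear $H$.
\item[(b)] $\A v=\Div^k(g+m)$, where $\|g\|_q\le C\eta^{1-d/q'}L^{1/q'}$ and $m$ is a measure with $|m|(\T)\le C\|f\|_1$.
\item[(c)] For every $\eps>0$ there is $C'_\eps$ such that
\[
\int_{\{|u|>C'_\eps L\eta^{-d}\}}\dist(u,\Lambda)\le C\eps+C'_\eps(\Delta+\eta+\|f\|_1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) This follows from \eqref{eq:avg}, the bounded overlap and Jensen's inequality.

(b) Let $\varphi\in C^\infty(\T;X)$ and let $p_i$ be its Taylor polynomial of degree $k-1$ at the center of $B_i$. On $B_i$ put $\varphi_i=\rho_i*(\varphi-p_i)-(\varphi-p_i)$. Since $\A^*$ annihilates polynomials of degree less than $k$,
\[
\int(v-u)\cdot\A^*\varphi=\sum_i\int\chi_iu\cdot\A^*\varphi_i .
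\]
Let $s\in\{q',\infty\}$ and $l<k$. By Morrey's inequality, the H\"older seminorm of exponent $1-d/s$ of $D^l(\varphi-p_i)$ on $2B_i$ is at most $Cr_i^{k-1-l}\|D^k\varphi\|_{L^s(2B_i)}$. Therefore
\begin{equation}\label{eq:mor}
\|D^l\varphi_i\|_{L^\infty(B_i)}\le C\eta^{1-d/s}r_i^{k-l-d/s}\|D^k\varphi\|_{L^s(2B_i)} .
\end{equation}
Write $\int v\cdot\A^*\varphi=\ell_1(\varphi)+\ell_2(\varphi)$, with the linear functionals
\begin{align*}
\ell_1(\varphi)&=\sum_i\int u\cdot\big(\chi_i\A^*\varphi_i-\A^*(\chi_i\varphi_i)\big),\\
\ell_2(\varphi)&=(-1)^k\int f\cdot\Big(D^k\varphi+\sum_iD^k(\chi_i\varphi_i)\Big).
\end{align*}
With $s=\infty$, \eqref{eq:mor} gives $|\ell_2(\varphi)|\le C\|f\|_1\|D^k\varphi\|_\infty$. Put $m_i=\int_{B_i}|u|$. By \eqref{eq:avg}, $r_i^{-d/q'}m_i\le CL^{1/q'}m_i^{1/q}$. With $s=q'$, \eqref{eq:mor} and H\"older's inequality give
\[
|\ell_1(\varphi)|\le C\eta^{1-d/q'}\sum_ir_i^{-d/q'}m_i\|D^k\varphi\|_{L^{q'}(2B_i)}\le C\eta^{1-d/q'}L^{1/q'}\|D^k\varphi\|_{q'} .
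\]
The Hahn--Banach theorem now provides $g$ and $m$.

(c) By the triangle inequality,
\[
\Delta\ge\sum_i\int\big(\rho_i*(\chi_i|u|)-|\rho_i*(\chi_iu)|\big)\,dy,
\]
and the integrands are nonnegative. For $y\in B_i$ let $B_{i,y}$ be the ball of center $y$ and radius $\eta r_i/2$. On it, $\chi_i$ oscillates by at most $C\eta$. Choose a unit vector $e$ with $e\cdot\rho_i*(\chi_iu)(y)=|\rho_i*(\chi_iu)(y)|$. The $i$-th integrand at $y$ is then at least
\[
c\fint_{B_{i,y}}\chi_i\,(|u|-e\cdot u)\ge c\,\chi_i(y)\beta(B_{i,y})-C\eta\fint_{B_{i,y}}|u| .
\]
By Fubini's theorem and the bounded overlap,
\begin{equation}\label{eq:beta}
\sum_i\int\chi_i(y)\beta(B_{i,y})\,dy\le C(\Delta+\eta).
\end{equation}
By \eqref{eq:avg}, $\fint_{B_{i,y}}|u|\le C_0L\eta^{-d}$ for some $C_0\ge1$. Let $\phi=\dist(u,\Lambda)\mathbf 1_{\{|u|>C_0C_\eps L\eta^{-d}\}}$, which vanishes outside $O$. Using Fubini's theorem and the oscillation bound again,
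\[
\int\phi\le\sum_i\int\chi_i(y)\fint_{\frac12B_{i,y}}\phi\;dy+C\eta .
\]
Apply Lemma~\ref{lem:ball} on each $B_{i,y}$ and use \eqref{eq:beta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}
We write $|\sigma|$ for the mass of $\sigma$.

\emph{Step 1.} We claim that for every $(\nu,\sigma)\in\Y^1$ there is $\sigma'\preceq\sigma$ with $(\nu,\sigma')\in\Y^q$ and
\begin{equation}\label{eq:loss}
\int\dist(\cdot,\Lambda)\,d\sigma\le C\eps+C'_\eps(|\sigma|-|\sigma'|)\qquad\text{for all }\eps>0 .
\end{equation}
By Lemma~\ref{lem:Y}, the pair is generated by smooth $u_j$ with $\A u_j=\Div^kf_j$, where $f_j$ is smooth and $\|f_j\|_1\to0$. Choose $\eta_n\to0$ such that $\kappa_n=\eta_n^{1-d/q'}n^{1/q'}\to0$. For large $n$, let $v_{n,j}$ be the truncation of $u_j$ with $L=n$ and $\eta=\eta_n$.

Fix $n$. Put $R=D^k\mathcal E^{-1}\Div^k$ and $G_j=R(Av_{n,j})$, so that $\Div^kG_j=\A v_{n,j}$. By Lemma~\ref{lem:trunc}(a), $G_j$ is bounded in $L^2$. By (b) and (M), $G_j=Rg_j+Rm_j$, where $\|Rg_j\|_q\le C\kappa_n$ and $Rm_j\to0$ in measure. For $t>0$, the $L^q$ norm of $G_j$ on $\{|Rm_j|>t\}$ tends to zero because $q<2$. On the complement it is at most $C\kappa_n+t$. Hence $\limsup_j[v_{n,j}]_q\le C\kappa_n$.

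By this and the portmanteau theorem, we can choose $j_n\ge n$ such that $U_n=u_{j_n}$ and $V_n=v_{n,j_n}$ satisfy $[V_n]_q\le C\kappa_n+1/n$ and
\begin{align}
\int_{\{l\le|U_n|\le n\}}|U_n|&\le\int_{\{|z|\ge l\}}|z|\,d\nu+\frac1n\qquad(l=1,\dots,n),\label{eq:ui}\\
\int_{\{|U_n|>n^2\eta_n^{-d}\}}\dist(U_n,\Lambda)&\ge\int\dist(\cdot,\Lambda)\,d\sigma-\frac1n .\label{eq:tail}
\end{align}
Let $O_n=\{MU_n>n\}$, whose measure tends to zero. Outside $O_n$ we have $V_n=U_n$ and $|U_n|\le n$. So a subsequence of $V_n$ generates a pair $(\nu,\sigma')\in\Y^q$ with the same $\nu$. By \eqref{eq:ui}, the functions $\mathbf 1_{\T\setminus O_n}U_n$ are equi-integrable. Thus, for every sublinear $H$, the integrals of $H(U_n)$ over $\T\setminus O_n$ tend to $\int H\,d\nu$, and consequently
\[
\int_{O_n}H(U_n)\to\int H\,d\sigma,\qquad\int_{O_n}H(V_n)\to\int H\,d\sigma' .
\]
Lemma~\ref{lem:trunc}(a) gives $\sigma'\preceq\sigma$. Taking $H=|\cdot|$ shows that $\Delta$ tends to $|\sigma|-|\sigma'|$. Now \eqref{eq:loss} follows from Lemma~\ref{lem:trunc}(c) and \eqref{eq:tail}.

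\emph{Step 2.} The set $\{\pi\preceq\sigma:(\nu,\pi)\in\Y^q\}$ is weak-$*$ compact, and it is nonempty by Step~1. Let $\pi$ be an element of least mass. Step~1, applied to $(\nu,\pi)\in\Y^1$, gives another element $\pi'\preceq\pi$ of this set. By minimality $|\pi'|=|\pi|$. Letting $\eps\to0$ in \eqref{eq:loss}, we see that $\pi$ is supported in the closed cone $\Lambda$. Lemma~\ref{lem:Y} provides the fields $v_j$.\qed

\section{The homogeneous characterization}\label{sec:hom}

\begin{proposition}\label{prop:hom}
Let $\p=(\nu,\sigma)$ have barycenter $z$, and let $1<q<d/(d-1)$.
\begin{itemize}
\item[(a)] $\p\in\Y^1$ if and only if $h(z)\le\pr{h,\p}$ for all extendably $\A$-quasiconvex $h$.
\item[(b)] If $\p\in\Y^1$ and $\supp\sigma\subset W_\A$, then $\p\in\Y^q$.
\end{itemize}
If $\A$ has constant rank, and $h$ ranges over the upper semicontinuous $\A$-quasiconvex functions of linear growth, then also:
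\begin{itemize}
\item[(c)] $\p\in\Y^1$ if and only if $h(z)\le\int h\,d\nu+\int H\,d\sigma$ for all $h$ and all sublinear $H$ with $H\ge h^\#$ on $\Lambda$.
\item[(d)] $h(z)\le\pr{h,\p}$ for all $h$ if and only if $\p\in\Y^1$ and $\supp\sigma\subset W_\A$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with a separation statement for $1\le s<\infty$. Consider all points $(\p',t)$, where $\p'$ is the distribution of $z+w$ for a patch $(w,f)$ and $t\ge\int|f|^s$. The closure of this set is convex: divide $Q$ into equal cubes, and insert one patch in some of them and another patch in the rest. If $\p\notin\Y^s$, then $(\p,0)$ is not in the closure. So there are $\Phi\in\E(W)$, $n\ge0$ and $c\in\R$ with
\begin{equation}\label{eq:sep}
\pr{\Phi,\p}<c\le\int_Q\big(\Phi(z+w)+n|f|^s\big)\qquad\text{for all patches }(w,f).
\end{equation}
After increasing $\Phi$ slightly, we may assume that it is Lipschitz.

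(a) Let $h=g(\cdot,0)$ be extendable and let $(w_j,f_j)$ be patches for $\p\in\Y^1$ as in Lemma~\ref{lem:Y}. Then
\[
h(z)\le\int g(z+w_j,f_j)\le\int h(z+w_j)+\mathrm{Lip}(g)\|f_j\|_1,
\]
and \eqref{eq:usc} gives the inequality. Conversely, suppose that $\p\notin\Y^1$. Take \eqref{eq:sep} with $s=1$ and let
\[
g(z',f')=\inf\Big\{\int_Q\big(\Phi(z'+w)+n|f'+f|\big):(w,f)\text{ a patch}\Big\}.
\]
Since $g(z,0)\ge c$, the function $g$ is finite and Lipschitz. Inserting almost optimal patches in the cubes of a fine grid shows that $g(\zeta)\le\int g(\zeta+\psi)$ for all $\zeta\in W\times Z$ and all patches $\psi$. By Lemma~\ref{lem:patch}, $g$ is $\Ah$-quasiconvex. So $h=g(\cdot,0)\le\Phi$ is extendable, and $\pr{h,\p}<c\le h(z)$.

(b) Suppose that $\p\notin\Y^q$, and take \eqref{eq:sep} with $s=q$. By Lemma~\ref{lem:patch}, a centered $\Lambda$-laminate is realized by bounded patches whose second components tend to zero in $L^q$. Hence $h=\Phi^\Lambda$ satisfies $h(z)\ge c$, so it is Lipschitz and $\Lambda$-convex. Inserting such patches in the cubes of a fine grid, we obtain
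\[
c\le\int_Q\big(h(z+w)+n|f|^q\big)\qquad\text{for all patches }(w,f).
\]
Let $\pi$ be given by Theorem~\ref{thm:red}. The pair $(\nu,\pi)\in\Y^q$ has barycenter $z$, since linear functions are sublinear. By Lemma~\ref{lem:Y} and \eqref{eq:usc}, $c\le\int h\,d\nu+\int h^\#d\pi$. The function $h^\#$ is $\Lambda$-convex. By (KK) on $W_\A$, there is a sublinear $H$ with $H\le h^\#\le\Phi^\infty$ on $W_\A$ and $H=h^\#$ on $\Lambda$. Extend $H$ to $W$ by composing with the projection onto $W_\A$. Then
\[
c\le\int h\,d\nu+\int H\,d\pi\le\int h\,d\nu+\int H\,d\sigma\le\pr{\Phi,\p},
\]
which contradicts \eqref{eq:sep}.

(c) If $\p\in\Y^1$, then $(\nu,\pi)$ is generated by exact periodic solutions with mean $z$. By quasiconvexity and \eqref{eq:usc},
\[
h(z)\le\int h\,d\nu+\int h^\#d\pi\le\int h\,d\nu+\int H\,d\pi\le\int h\,d\nu+\int H\,d\sigma .
\]
Conversely, let $h=g(\cdot,0)$ be extendable. Since $g$ is Lipschitz, $h^\#=g^\#(\cdot,0)$. Applying (KK) to $g^\#$ and restricting to $W\times\{0\}$ gives a sublinear $H\le h^\#$ with $H=h^\#$ on $\Lambda$. The assumed inequality then implies the one in (a).

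(d) If $\p\in\Y^1$ and $\supp\sigma\subset W_\A$, use (b), Lemma~\ref{lem:Y} and \eqref{eq:usc}. Conversely, the inequalities give $\p\in\Y^1$ by (a). Let $P$ be the projection onto $W_\A^\perp$. The Fourier coefficients of a periodic solution with mean zero are annihilated by $P$. So $h=-|P(\cdot-z)|$ is quasiconvex, and testing with it gives $\int|P\cdot|\,d\sigma=0$.
\end{proof}

\section{Proof of the dual characterizations}

We return to the operator \eqref{eq:A}. Let $\omega$ be a modulus of continuity for its coefficients of order $k$, and let $\A^{(k)}$ be the sum of the terms of order $k$. Put $\p_x=(\nu_x,\lambda^{\ac}(x)\nu_x^\infty)$ and $z(x)=\mu^{\ac}(x)$, the barycenter of $\p_x$. We write $\Y^q_x$ for the class $\Y^q$ of $\A_x$. By Proposition~\ref{prop:hom}, condition (ii) says that $\p_x\in\Y^1_x$ almost everywhere. Parts (c) and (d) give the last two statements of Theorem~\ref{thm:main}.

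We shall use the following estimate for the mollifier $\rho_\eps$ at scale $\eps$ and a compactly supported measure $m$ in $\Omega$. It follows from Young's inequality:
\begin{equation}\label{eq:comm}
\|A_\alpha(\rho_\eps*m)-\rho_\eps*(A_\alpha m)\|_q\le C\omega(\eps)\eps^{-d/q'}|m|(\Omega),\qquad|\alpha|=k .
\end{equation}
Both for $q=1$ and in the setting of Theorem~\ref{thm:q}, $\omega(\eps)\eps^{-d/q'}\to0$ as $\eps\to0$.

\subsection{Necessity in Theorem~\ref{thm:main}}
Let $\mu_j$ generate $\bm\nu$, with $\|\A\mu_j\|_{-k,1}\to0$. Condition (i) follows from $\mu_j\overset*\rightharpoonup\mu$ in $\Omega$.

For (ii), let $\mu_j^r(E)=r^{-d}\mu_j(x+rE)$. By the differentiation theorem, for $\Leb$-a.e.\ $x$,
\[
\lim_{r\to0}\lim_{j\to\infty}I_{\phi\otimes\Phi}(\mu_j^r)=\pr{\Phi,\p_x}\int\phi\qquad\text{for all }\phi\in C_c(2Q),\ \Phi\in\E(W),
\]
where the energy is taken over $2Q$. Testing $\A\mu_j$ with $r^k\varphi((\cdot-x)/r)$ gives
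\[
\|\A_x\mu_j^r\|_{W^{-k,1}(2Q)}\le Cr^{-d}\|\A\mu_j\|_{-k,1}+C(\omega(dr)+r)\,|\mu_j^r|(2Q).
\]
The energies $I_{\phi\otimes\Phi}$ converge under mollification, by Reshetnyak's continuity theorem \cite[Theorem~5]{KRi}. A diagonal argument therefore gives smooth $m_n$ that generate $\p_x$ on $Q$ and satisfy
\[
m_n\overset*\rightharpoonup z(x),\qquad |m_n|\overset*\rightharpoonup\pr{|\cdot|,\p_x}\Leb\quad\text{on }\overline Q,\qquad\|\A_xm_n\|_{W^{-k,1}(Q)}\to0 .
\]
For $\zeta\in C_c^\infty(Q;[0,1])$, regard $u_n=z(x)+\zeta(m_n-z(x))$ as a periodic field. Leibniz's rule and (C) give $[u_n]_1\to0$ for the operator $\A_x$. Also $\limsup_n\|u_n-m_n\|_{L^1(Q)}\le C\int_Q(1-\zeta)$. Letting $\zeta\to1$ slowly shows that $\p_x\in\Y^1_x$.

For (iii), let $\Omega$ be $C^1$ and $\psi\in C(\partial\Omega;X)$. Uniformly for $x,y\in\partial\Omega$ we have $\mathbf n(x)\cdot(y-x)=o(|y-x|)$. So the polynomials $y\mapsto\psi(x)(\mathbf n(x)\cdot(y-x))^k/k!$ satisfy the hypotheses of Whitney's extension theorem. We obtain $\varphi\in C^k(\R^d;X)$ such that, on $\partial\Omega$, its derivatives of order less than $k$ vanish and $\partial^\alpha\varphi=\mathbf n^\alpha\psi$ for $|\alpha|=k$. By (B), $\int_\Omega\A^*\varphi\cdot d\mu_j\to0$ and $\int_\Omega\A^*\varphi\cdot d\mu=0$. Since $z\cdot\A^*\varphi(x)$ belongs to $\E(\Omega;W)$, we conclude that
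\[
\int_{\partial\Omega}\psi\cdot\Ab(x,\mathbf n)a\,d\lambda=0 .
\]
As $\psi$ was arbitrary, (iii) follows.\qed

\subsection{Sufficiency in Theorem~\ref{thm:main} and proof of Theorem~\ref{thm:q}(a)}
We treat $q=1$ and $q>1$ together. In both cases $\p_x\in\Y^q_x$ for almost every $x$, by Proposition~\ref{prop:hom}.

Fix a finite family $\mathcal F$ of integrands $\phi\otimes\Phi$ that contains $1\otimes|\cdot|$, with $\phi$ Lipschitz on $\overline\Omega$ and $\Phi\in\E(W)$ Lipschitz. Such integrands span a dense subspace of $\E(\Omega;W)$. So it suffices to find, for each $\delta\in(0,1)$, a smooth integrable $u$ with
\begin{equation}\label{eq:goal}
\|\A u\|_{-k,q}\le C\delta,\qquad|I_F(u)-\ppr{F,\bm\nu}|\le C\delta\quad(F\in\mathcal F).
\end{equation}
Here $C$ may depend on $\A$, $\Omega$, $\bm\nu$ and $\mathcal F$, but not on $\delta$.

\emph{Step 1. Choice of patches.} By Lusin's theorem there are disjoint compact sets $K^a,K^s\subset\Omega$, with $\Leb(K^s)=0$, such that $x\mapsto\p_x$ is continuous on $K^a$, $x\mapsto\nu_x^\infty$ is continuous on $K^s$, and
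\begin{equation}\label{eq:rest}
\int_{\Omega\setminus K^a}\pr{1+|\cdot|,\p_x}\,dx+\lambda^s(\Omega\setminus K^s)<\delta .
\end{equation}
We may assume that $\p_x\in\Y_x^q$ everywhere on $K^a$. By \eqref{eq:polar}, we may also assume that $a(x)\in\Lambda_x$ everywhere on $K^s$, and that $\supp\nu_x^\infty\subset W_x$ there if $q>1$.

For $x\in K^a$, Lemma~\ref{lem:Y} gives a patch $(w,f)$ for $\A_x$ with $\|f\|_q\le\delta$ and $|\int_Q\Phi(z(x)+w)-\pr{\Phi,\p_x}|\le\delta$ for all $\Phi$ occurring in $\mathcal F$. For $x\in K^s$, take the bounded sequence of patches that Lemma~\ref{lem:scatter} gives for $\A_x$, $\nu_x^\infty$ and the functions $\Phi^\infty$. Let $n(x)$ be a uniform bound for the patches chosen at $x$.

The closures of the sets $\{n(x)\le N\}$ increase to $K^a\cup K^s$. For large $N$ we may replace $K^a$ and $K^s$ by their intersections with this closure, without losing \eqref{eq:rest}. We fix such an $N$ and call $x$ \emph{good} if $n(x)\le N$. The good points are now dense in $K^a$ and in $K^s$.

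\emph{Step 2. Smoothing the barycenter.} Let $\zeta\in C_c^\infty(\Omega)$. Since $\A\mu=0$, the distribution $\A^{(k)}(\zeta\mu)$ is a sum of derivatives of order less than $k$ of compactly supported measures. By (C) and \eqref{eq:comm},
\[
\|\A(\rho_\eps*(\zeta\mu)-\zeta\mu)\|_{-k,q}\to0\qquad\text{as }\eps\to0 .
\]
Take a locally finite partition of unity $(\zeta_l)_{l\ge0}$ in $C_c^\infty(\Omega)$, with $\zeta_0=1$ on $K^a\cup K^s$. Put $u_0=\sum_l\rho_{\eps_l}*(\zeta_l\mu)$. Fix the $\eps_l$, $l\ge1$, so small that the sum is locally finite and the corresponding errors add up to at most $\delta$. Let $\lambda'$ be the restriction of $\lambda^s$ to $K^s$. For all small $\eps=\eps_0$, using \eqref{eq:rest}, we get
\begin{equation}\label{eq:u0}
\|\A u_0\|_{-k,q}\le2\delta,\qquad\|u_0-z\mathbf 1_{K^a}-\rho_\eps*(a\lambda')\|_1\le2\delta .
\end{equation}
The function $\theta=\rho_\eps*\lambda'$ satisfies $\|\theta\|_q\le C\eps^{-d/q'}$.

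\emph{Step 3. Insertion.} Take a grid of cubes $Q_i$ of side $r<\eps$. A cube is \emph{regular} if its closure meets $K^a$, and \emph{singular} if its closure meets $\supp\theta$. For small $\eps$ these cubes lie in $\Omega$, and none is of both kinds.

For a regular cube, choose a good $x_i\in K^a$ within distance $Cr$ and its patch $(w_i,f_i)$. Set $c_i=1$ and $z_i=z(x_i)$. For a singular cube, choose a good $x_i\in K^s$ within distance $C\eps$ and one of its patches $(w_i,f_i)$. If $q>1$, choose this patch so that $\|\theta\|_q\|f_i\|_q\le\delta$. Set $c_i=\fint_{Q_i}\theta$ and $z_i=a(x_i)$. Define
\[
b=\sum_ic_iw_i^{Q_i},\qquad\tilde u=\sum_ic_iz_i\mathbf 1_{Q_i},\qquad u=u_0+b .
\]
We take first $\eps$ small and then $r$ small.

To estimate the constraint, write
\[
\A b=\Div^k\sum_ic_i\big(f_i^{Q_i}+(A-A(x_i))w_i^{Q_i}\big)+\sum_{|\alpha|<k}\partial^\alpha(A_\alpha b).
\]
The terms with $f_i$ have total $L^q$ norm at most $C\delta$. The freezing terms have total $L^q$ norm at most $CN\big(\omega(Cr)+\omega(C\eps)\eps^{-d/q'}\big)$, which is small. For fixed $\eps$, the field $b$ is uniformly bounded and has mean zero on each cube. So it tends weakly to zero as $r\to0$, and the last sum is small by (C). With \eqref{eq:u0}, this gives the first estimate in \eqref{eq:goal}.

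To estimate the energy, note that $\|u_0-\tilde u\|_1\le3\delta$, by \eqref{eq:u0} and the continuity of $z$ on $K^a$ and of $a$ on $K^s$. So we may replace $u$ by $\tilde u+b$, whose $L^1$ norm is at most $C$ because $1\otimes|\cdot|\in\mathcal F$. This field vanishes outside the chosen cubes, on a set of measure at most $\delta$. On the singular cubes we replace $\Phi$ by $\Phi^\infty$. This costs at most $C\delta$, because $|\Phi-\Phi^\infty|\le\delta|\cdot|+C_\delta$ and their total volume tends to zero with $\eps$. By the choice of the patches, $I_{\phi\otimes\Phi}(u)$ then equals, up to $C\delta$,
\[
\sum_{\text{regular}}r^d\phi(x_i)\pr{\Phi,\p_{x_i}}+\sum_{\text{singular}}r^dc_i\,\phi(x_i)\pr{\Phi^\infty,\nu^\infty_{x_i}} .
\]
By continuity on the two compact sets, these sums approximate
\[
\int_{K^a}\phi\,\pr{\Phi,\p_x}\,dx+\int_{K^s}\phi\,\pr{\Phi^\infty,\nu_x^\infty}\,d\lambda^s .
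\]
In view of \eqref{eq:rest}, this proves \eqref{eq:goal} when $\lambda(\partial\Omega)=0$.

\emph{Step 4. The boundary.} Let $q=1$ and let $\Omega$ be $C^1$. By Lusin's theorem, the boundary part of $\ppr{\phi\otimes\Phi,\bm\nu}$ is approximated within $\delta$, on all of $\mathcal F$, by a finite sum $\sum_lt_l\phi(y_l)\pr{\Phi^\infty,\nu^\infty_{y_l}}$. Here the $y_l\in\partial\Omega$ are distinct points at which (iii) holds, $t_l>0$, and $\sum t_l\le\lambda(\partial\Omega)$.

Consider one such point. Choose coordinates in which $y_l=0$ and the inner normal is $e_d$, and put $a=a(y_l)$. There are positive $\kappa=\kappa(s)\to0$, as $s\to0$, such that $|y_d|<\kappa s$ for all $y\in\partial\Omega$ with $|y|<2s$. Take $0\le\theta_0\in C_c^\infty(\{|y'|<1,\ 1<y_d<2\})$ with integral one, and let
\[
\theta(y)=\kappa^{-1}s^{-d}\,\theta_0\big(y'/s,\ y_d/(\kappa s)\big).
\]
For small $s$, the support of $\theta$ lies in $\Omega$, within distance $3\kappa s$ of $\partial\Omega$. So if $\varphi\in C_c^\infty(\Omega;X)$ and $\|\varphi\|_{W^{k,\infty}}\le1$, the derivatives of $\varphi$ of order less than $k$ are at most $C\kappa s$ on this support.

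In $\int\theta a\cdot\A^*\varphi$, freeze the coefficients of order $k$ at $y_l$. The term with $\partial_d^k\varphi$ vanishes by (iii). In every other term of order $k$, move one tangential derivative onto $\theta$, at the cost of a factor $C/s$. This gives
\[
\|\A(\theta a)\|_{-k,1}\le C(\omega(2s)+\kappa).
\]
Condition (iii) also gives $a\in\Lambda_{y_l}$. Let $(w,f)$ be a patch from Lemma~\ref{lem:scatter} for $\A_{y_l}$ and $\nu_{y_l}^\infty$. On a fine grid put $b_l=\theta a+\sum_i(\fint_{Q_i}\theta)\,w^{Q_i}$. The estimates of Step~3 give, for small $s$ and a sufficiently fine grid,
\[
\|\A b_l\|_{-k,1}\le C\delta,\qquad\Big|\int\phi\,\Phi^\infty(b_l)-\phi(y_l)\pr{\Phi^\infty,\nu^\infty_{y_l}}\Big|\le C\delta .
\]
The $b_l$ have disjoint supports. With $u$ from Step~3 fixed, the integral of $1+|u|$ over these supports tends to zero with $s$. Hence $u+\sum_lt_lb_l$ satisfies \eqref{eq:goal}.\qed

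\subsection{Proof of Theorem~\ref{thm:q}(b)}
By Proposition~\ref{prop:hom}(d) and Theorem~\ref{thm:main}, the stated conditions hold if and only if $\bm\nu\in\YY^1_\A(\Omega)$ and $\supp\nu_x^\infty\subset W_x$ for $\lambda$-a.e.\ $x$. By part (a), it remains to show that every $\bm\nu\in\YY^q_\A(\Omega)$ has this support property.

Let $P(x)$ be the projection onto $W_x^\perp$. It is continuous, because the kernels of $\Ab(x,\xi)$ vary continuously and $\dim W_x$ is constant. We claim that for compact $K\subset\Omega$ and smooth $m$ supported in $K$,
\begin{equation}\label{eq:P}
\|Pm\|_q\le C_K\big(\|\A^{(k)}m\|_{W^{-k,q}(\R^d)}+\|m\|_1\big).
\end{equation}
The symbol $S(x,\xi)=P(x)\Ab(x,\xi)^\dagger$ satisfies $S\Ab=P$. It is homogeneous of degree $-k$ and smooth in $\xi$, uniformly for $x\in K$. Expand it in spherical harmonics,
\[
S(x,\xi)=|\xi|^{-k}\sum_lc_l(x)\Theta_l(\xi/|\xi|),
\]
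where $\sup_K|c_l|$ decays faster than any power of $l$. Let $\psi\in C_c^\infty(\R^d)$ equal $1$ near the origin, and let $T_l$ be the multiplier with symbol $(2\pi i)^{-k}(1-\psi(\xi))|\xi|^{-k}\Theta_l(\xi/|\xi|)$. Then, on $K$,
\[
P\big(m-\psi(D)m\big)=\sum_lc_l\Big(T_l\A^{(k)}m+\sum_{|\alpha|=k}[A_\alpha,T_l\partial^\alpha]m\Big).
\]
The operator $T_l$ maps $W^{-k,q}$ to $L^q$, and the kernel of $T_l\partial^\alpha$ is bounded by a multiple of $|y|^{-d}$. Both bounds grow polynomially in $l$. The commutator thus has a kernel bounded by a multiple of $|x-y|^{\gamma-d}$, which is locally in $L^q$ since $q<d/(d-\gamma)$. Together with $\|\psi(D)m\|_q\le C\|m\|_1$, this proves \eqref{eq:P}.

Now let $\mu_j$ generate $\bm\nu$ with $\|\A\mu_j\|_{-k,q}\to0$, and let $0\le\zeta\in C_c^\infty(\Omega)$. By Leibniz's rule and Morrey's embedding, $\A^{(k)}(\zeta\mu_j)$ is bounded in $W^{-k,q}(\R^d)$. Apply \eqref{eq:P} to $\rho_\eps*(\zeta\mu_j)$, use \eqref{eq:comm}, and let $\eps\to0$. It follows that the measures $\zeta P\mu_j$ are functions bounded in $L^q$. Testing with the integrand $(\zeta(x)|P(x)z|-t)^+$ gives
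\[
\int_\Omega\zeta\,\pr{|P(x)\cdot|,\nu_x^\infty}\,d\lambda\le Ct^{1-q}.
\]
Letting $t\to\infty$ completes the proof.\qed

\end{document}
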